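\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}

\title{Limits of linear systems: a proof by sliding monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We give a short proof of \'Evain's differential
Horace theorem, which bounds the limit of a linear system when a monomial base
scheme moves onto a divisor. The proof holds in every dimension, in every
characteristic and for any number of slices. The computation of iterated ideal
quotients is replaced by one observation: a nonzero polynomial divisible by
$(x-t)^h$ has degree at least $h$ in $t$.

\section{An example by way of introduction}

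Let $D$ be the line $x=0$ in the plane, and let $p_1,p_2,p_3$ be distinct points
of $D$ other than the origin. Let $\LL_t$ be the system of quintics which are
double at $p_1$ and $p_2$, pass through $p_3$, and are triple at $(t,0)$. Counting
conditions gives $\dim\LL_t\geq 7$, and we want equality for generic $t$. Setting
$t=0$ does not help. The system $\LL_0$ consists of $D$ plus the quartics which
pass through $p_1,p_2$ and are singular at the origin, so its dimension is at least
nine.

We look instead at the limit of $\LL_t$. An element of the limit is the first term
of a series $f=f_0+f_1t+f_2t^2+\cdots$ which is triple at $(t,0)$ and whose
coefficients $f_j$ are quintics satisfying the conditions at $p_1,p_2,p_3$. Expand
the same series in $y$:
\[
f=g_0(x,t)+g_1(x,t)\,y+g_2(x,t)\,y^2+\cdots .
\]
The triple point makes $g_0,g_1,g_2$ divisible by $(x-t)^3,(x-t)^2,x-t$
respectively. The same is then true of each of their homogeneous parts.

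In particular $g_0$ has no term of degree less than three, so $f_0,f_1,f_2$ vanish
at the origin. These quintics have six zeros on $D$, hence are divisible by $x$.
The linear part of $g_2$ is now a multiple of $x-t$ with no term in $t$, and the
quadratic part of $g_1$ is a multiple of $(x-t)^2$ with no term in $t^2$. Both
vanish. Altogether, the monomials
\[
x,\quad xy,\quad xy^2,\qquad x^2,\quad x^2y
\]
are absent from $f_0$. The absence of the first three gives the quartic $f_0/x$ five
zeros on $D$, so $x^2$ divides $f_0$. The absence of the last two puts the cubic
$f_0/x^2$ in the ideal $(x,y^2)$. Such cubics form a system of dimension seven, as
required.

\medskip
This bound is a case of the theorem of \'Evain [E1, Theorems 13 and 14], restated
below as Theorems \ref{dim} and \ref{lim}. The theorem had been conjectured by
Simpson. It extends to several slices of a monomial scheme the differential Horace
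lemma of Alexander and Hirschowitz [AH], which uses one slice. Our purpose is to
show that the reasoning of the example proves the whole theorem.

The proof in [E1] alternately truncates the ideal of the moving scheme modulo a
power of $t$ and takes its quotient by the equation of $D$. Most of the work goes
into controlling the resulting ideals, by means of two auxiliary classes of ideals.
The later proof in [E2] is shorter and allows several moving points, but it still
determines generators of all the iterated quotients. Ro\'e [R1, R2] extends the
method to more general families. His general statement is expressed in terms of
these same quotients, which must then be computed or estimated in each case; for
the translated monomial schemes considered here, [R1] refers to \'Evain's
computation.

We keep three ideas from [E1]: lifting an element of the limit to a family,
expanding in the coordinates along $D$, and showing that the family vanishes $i$
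times on $D$ modulo a suitable power of $t$. Applying the hypothesis to one
coefficient $f_j$ at a time is done in [R1, Proposition 2.1], which descends from
[AH, Proposition 8.1]. Leading terms and homogeneity also appear in [R1], as tools
for studying the quotients. The simplification here is that no quotient is formed
and no ring is truncated. We follow a single monomial of $f$, using Lemma
\ref{slide} once to split off $D$ and once to find the residual scheme. No result
of these papers is assumed.

Section \ref{monomial} fixes the notation for staircases. Section \ref{sliding}
contains the lemma. The statement and the proof of the theorem occupy Section
\ref{theorem}.

\section{Monomial schemes}\label{monomial}

\subsection{Staircases and their schemes}

The field $k$ is algebraically closed, of any characteristic. We write $k[[x,y]]$
for $k[[x_1,\dots,x_n]]$, with $x=x_1$ and $y=(x_2,\dots,x_n)$. A monomial
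\emph{occurs} in a series if its coefficient is nonzero.

A (finite) \emph{staircase} is a set
\[
E=\{(a,\alpha)\in\NN\times\NN^{n-1} : a<h(\alpha)\},
\]
where the \emph{height function} $h:\NN^{n-1}\to\NN$ has finite support and
satisfies $h(\alpha+\beta)\leq h(\alpha)$. The ideal $I^E\subset k[[x,y]]$ is
generated by the monomials $x^{h(\alpha)}y^\alpha$. A series belongs to $I^E$ if and
only if $a\geq h(\alpha)$ for every $x^ay^\alpha$ occurring in it.

Given formal coordinates $\varphi:\Spec k[[x,y]]\to X$ at a smooth point of a
variety $X$, the ideal $I^E$ defines a finite subscheme $X_\varphi(E)$ of $X$,
called a \emph{monomial scheme with staircase $E$}.

\subsection{Slices. The residual staircase}

For $q\geq1$, the $q$-th \emph{slice} of $E$ is the staircase
\[
T(E,q)=\{(0,\alpha): h(\alpha)\geq q\}.
\]
To \emph{remove} this slice is to lower by one every height which is at least $q$.
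Fix integers $n_1>\dots>n_r>0$. Removing the slices numbered $n_1,\dots,n_r$, in this
order, gives a staircase $S=S(E,n_1,\dots,n_r)$, with height function $h_S$.

For $j\in\NN$, put
\[
\mu(j)=\#\{i: n_i>j\}.
\]
The $n_i$ are distinct, so $\mu$ drops by at most one from $j$ to $j+1$. Thus
\begin{equation}\label{mono}
j\leq j'\quad\Longrightarrow\quad j+\mu(j)\leq j'+\mu(j').
\end{equation}
A height $m$ is unchanged by the first $\mu(m)$ removals. Each of the other
$r-\mu(m)$ removals lowers it by one, since the slice number falls by at least one
at each step. Hence
\begin{equation}\label{height}
r+h_S(\alpha)=h(\alpha)+\mu(h(\alpha)).
\end{equation}

\section{Translated ideals and their monomials}\label{sliding}

Let $J(E)\subset k[[x,y,t]]$ be the ideal generated by the elements
$(x-t)^{h(\alpha)}y^\alpha$. It is the translate of $I^E$ by $t$ in the direction
$x$.

\begin{lm}[sliding a monomial]\label{slide}
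Let $f\in J(E)$. If $x^at^jy^\alpha$ occurs in $f$, then so does a monomial
$x^{a'}t^{j'}y^\alpha$ with
\[
a'+j'=a+j\qquad\text{and}\qquad j'\geq h(\alpha).
\]
\end{lm}

\begin{proof}
The coefficient $g\in k[[x,t]]$ of $y^\alpha$ in $f$ is a combination of the
$(x-t)^{h(\beta)}$ with $\beta\leq\alpha$ componentwise, so it is divisible by
$(x-t)^{h(\alpha)}$. This factor is homogeneous, so it divides the homogeneous part
of degree $a+j$ of $g$. That part is a nonzero polynomial, and its degree in $t$ is
therefore at least $h(\alpha)$.
\end{proof}

\section{The theorem}\label{theorem}

We first recall the setting of [E1]. Let $X$ be an irreducible projective variety
of dimension $n$, let $D\subset X$ be a prime Weil divisor, and let $p\in D$ be a
smooth point of both. Fix formal coordinates $\varphi$ at $p$ in which $D$ has
equation $x=0$, and put $Z_q=X_\varphi(T(E,q))$.

The ring $k[[x,y,t]]/J(E)$ is free over $k[[t]]$, with basis the $(x-t)^ay^\alpha$
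for $(a,\alpha)\in E$. Through $\varphi$, its spectrum is a closed subscheme of
$X\times\Spec k[[t]]$; by Nakayama's lemma it suffices to check this at $t=0$, where
we find $X_\varphi(E)$. The generic fibre of this flat family is denoted by
$X_\varphi(E,t)$. It is the monomial scheme over $k((t))$ with staircase $E$ in the
coordinates $(x-t,y)$. The monomial schemes with staircase $E$ form an irreducible
family [H], whose generic member is denoted by $X(E)$.

Let $\LL=\PP(V)$ be a linear system, where $V$ is a space of sections of a line
bundle on $X$. For a subscheme $Y$, let $V(-Y)$ be the subspace of sections
vanishing on $Y$, and let $\LL(-Y)=\PP(V(-Y))$. Scalars are extended if $Y$ is
defined over an extension of $k$. The sum of two subschemes is defined by the
product of their ideals. Limits of linear systems are taken in the Grassmannian.

\begin{thm}[\'Evain]\label{dim}
Let $n_1>\dots>n_r>0$ be integers such that
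\begin{equation}\label{hyp}
\LL(-(i-1)D-Z_{n_i})=\LL(-iD)\qquad\text{for } 1\leq i\leq r.
\end{equation}
Then
\[
\dim\LL(-X(E))\leq\dim\LL\bigl(-rD-X_\varphi(S(E,n_1,\dots,n_r))\bigr).
\]
\end{thm}

The inequality comes from an inclusion of linear systems.

\begin{thm}[\'Evain]\label{lim}
Under the same hypotheses,
\[
\lim_{t\to0}\LL(-X_\varphi(E,t))\subset
\LL\bigl(-rD-X_\varphi(S(E,n_1,\dots,n_r))\bigr).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{dim}]
The scheme $X(E)$ specializes to $X_\varphi(E,t)$, so semicontinuity gives
$\dim\LL(-X(E))\leq\dim\LL(-X_\varphi(E,t))$. The latter system has the same
dimension as its limit, to which Theorem \ref{lim} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lim}]
Trivialize the line bundle at $p$, so that every section has an expansion in
$k[[x,y]]$. If $s\in V(-aD)$, then $x^a$ divides $s$, and for any staircase $E'$,
\begin{equation}\label{local}
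s\in V(-aD-X_\varphi(E'))\iff s/x^a\in I^{E'}.
\end{equation}
Indeed, $aD$ and $aD+X_\varphi(E')$ agree away from $p$, and at $p$ membership in an
ideal can be tested in the completed local ring.

The point of the Grassmannian given by $V(-X_\varphi(E,t))\subset V\otimes k((t))$
extends over $k[[t]]$ by intersecting this subspace with $V\otimes k[[t]]$. An
element of the limit is therefore the first term $f_0$ of a series
\[
f=\sum_{j\geq0}f_jt^j,\qquad f_j\in V,
\]
which vanishes on $X_\varphi(E,t)$. The class of $f$ in the free $k[[t]]$-module
$k[[x,y,t]]/J(E)$ is zero after inverting $t$, so $f\in J(E)$.

\medskip\noindent
\emph{Step 1: $f_j\in V(-\mu(j)D)$ for every $j$.}

Call a pair $(a,j)\in\NN^2$ \emph{bad} if $a<\mu(j)$ and $f_j\notin V(-(a+1)D)$. We
must show that there is no bad pair. Suppose that $(a,j)$ is one, with $a$ minimal.
Then $f_j\in V(-aD)$ by minimality, and $a<\mu(j)$ means that $a<r$ and $n_{a+1}>j$.

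By (\ref{hyp}), $f_j\notin V(-aD-Z_{n_{a+1}})$. By (\ref{local}), some monomial
$x^ay^\alpha$ with $h(\alpha)\geq n_{a+1}>j$ occurs in $f_j$. Lemma \ref{slide} then
gives a monomial $x^{a'}y^\alpha$ occurring in some $f_{j'}$, with $a'+j'=a+j$ and
$j'>j$. In particular $f_{j'}\notin V(-(a'+1)D)$. Moreover, by (\ref{mono}),
\[
a'+j'=a+j<\mu(j)+j\leq\mu(j')+j',
\]
so $a'<\mu(j')$. Thus $(a',j')$ is bad and $a'<a$, a contradiction.

\medskip\noindent
\emph{Step 2: $f_0\in V(-rD-X_\varphi(S))$.}

Since $\mu(0)=r$, Step 1 gives $f_0\in V(-rD)$. Let $x^cy^\alpha$ occur in $f_0$. By
Lemma \ref{slide}, a monomial $x^ay^\alpha$ occurs in some $f_j$, with $a+j=c$ and
$j\geq h(\alpha)$. Step 1 gives $a\geq\mu(j)$. By (\ref{mono}) and (\ref{height}),
\[
c\geq j+\mu(j)\geq h(\alpha)+\mu(h(\alpha))=r+h_S(\alpha).
\]
Hence $f_0/x^r\in I^S$, and (\ref{local}) finishes the proof.
\end{proof}

\begin{rem}
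The same two steps handle several monomial schemes moving to distinct points of $D$
at different speeds, as in [E2]. Suppose that each scheme is translated by $t^v$,
where $v\geq1$ depends on the point, and that $n_i-n_{i+1}\geq v$ for all $i<r$ and
all these $v$. At a point of speed $v$, use the slices numbered $\lceil n_i/v\rceil$,
both in the hypothesis and in the residual scheme.

Giving $x$ weight $v$ turns the conclusion of Lemma \ref{slide} into $va'+j'=va+j$
and $j'\geq vh(\alpha)$. Since an interval $(j,j+v]$ contains at most one $n_i$, the
function $j+v\mu(j)$ is nondecreasing on each residue class modulo $v$; this
replaces (\ref{mono}). Formula (\ref{height}) becomes
$r+h_S(\alpha)=h(\alpha)+\mu(vh(\alpha))$. In Step 1, the hypothesis provides, at one
of the points, a monomial $x^ay^\alpha$ of $f_j$ with $vh(\alpha)\geq n_{a+1}>j$.
Sliding it there gives a bad pair with smaller $a$, as before. Step 2 reads, at each
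point, $vc\geq j+v\mu(j)\geq vh(\alpha)+v\mu(vh(\alpha))=v(r+h_S(\alpha))$.
\end{rem}

\bigskip\noindent
\textbf{Bibliography}

\medskip\noindent
[AH]: Alexander J. and Hirschowitz A., An asymptotic vanishing theorem for generic
unions of multiple points, Invent. Math. 140 (2000), 303--325;
arXiv:alg-geom/9703037.

\medskip\noindent
[E1]: \'Evain L., Dimension des syst\`emes lin\'eaires: une approche
diff\'erentielle et combinatoire, arXiv:alg-geom/9709032 (1997).

\medskip\noindent
[E2]: \'Evain L., Computing limit linear series with infinitesimal methods, Ann.
Inst. Fourier 57 (2007), 1947--1974; arXiv:math/0407143.

\medskip\noindent
[H]: Hirschowitz A., La m\'ethode d'Horace pour l'interpolation \`a plusieurs
variables, Manuscripta Math. 50 (1985), 337--388.

\medskip\noindent
[R1]: Ro\'e J., Limit linear systems and applications, arXiv:math/0602213.

\medskip\noindent
[R2]: Ro\'e J., Maximal rank for schemes of small multiplicity by \'Evain's
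differential Horace method, Trans. Amer. Math. Soc. 366 (2014), 857--874.

\end{document}
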